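\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amssymb}

\newcommand{\Ff}{{\mathbb F}}
\newcommand{\Zz}{{\mathbb Z}}
\newcommand{\Hh}{{\mathcal H}}
\newcommand{\two}{\langle 2\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\sig}{sig}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\Proof}{\noindent{\bf Proof:}\quad}
\def\QED{\qed\medskip\par}
\numberwithin{equation}{section}

\begin{document}

\title[Isomorphisms of cyclic difference set designs]
{Gauss Sums, Hyperovals, and the Isomorphism Problem for Cyclic Difference Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that two cyclic difference sets, with arbitrary parameters, generate isomorphic designs if and only if they are equivalent. We then classify the designs arising from monomial hyperovals in $PG(2,2^d)$. Two such designs are isomorphic if and only if the hyperovals are projectively equivalent or are both translation hyperovals. This holds for all monomial hyperovals, whether or not they occur in Glynn's conjectural list. The proof uses an invariant obtained from Stickelberger's theorem, which also separates these designs from those of the other known families, apart from a few coincidences. Finally, we show that for a hyperoval which is not a translation hyperoval, the full automorphism group of the design has order $d(2^d-1)$ or $3d(2^d-1)$.
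\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a cyclic group of order $v$, written multiplicatively. A subset $D$ of size $K$ is a {\em cyclic $(v,K,\lambda)$ difference set} if $|D\cap cD|=\lambda$ for every $c\ne1$ in $C$. Its {\em order} is $n=K-\lambda$, and $D$ is {\em nontrivial} if $n\ge2$. Writing $\chi(D)=\sum_{x\in D}\chi(x)$, we have
\begin{equation}\label{eq:basic}
K(v-K)=n(v-1),\qquad |\chi(D)|^2=n
\end{equation}
for all nontrivial characters $\chi$ of $C$. The {\em development} $\dev D$ is the symmetric design whose points are the elements of $C$ and whose blocks are the sets $cD$.

For $t$ prime to $v$, put $D^{(t)}=\{x^t\mid x\in D\}$. The sets $cD^{(t)}$ are said to be {\em equivalent} to $D$, and $t$ is a {\em multiplier} if $D^{(t)}$ is a translate of $D$. Equivalent difference sets have isomorphic developments. The {\em isomorphism problem} asks whether the converse holds.

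Evans, Hollmann, Krattenthaler and Xiang \cite{ehkx} studied three families of $(2^d-1,2^{d-1}-1,2^{d-2}-1)$ difference sets. These are the quadratic residue sets, the GMW sets built from a Singer set in a subfield, and Maschietti's sets \cite{ma} coming from the regular, translation, Segre and Glynn hyperovals. They proved that, with a few exceptions for small $d$, these sets are inequivalent \cite[Theorems~6.2, 6.3, 6.8]{ehkx}. Their main tool is the 2-rank, computed separately for each type of hyperoval. Where the 2-ranks differ, the designs are of course nonisomorphic too. This method needs a list of the hyperovals, and Glynn's conjecture \cite{gl} that the known list is complete is, to our knowledge, still open. Further families of difference sets have since been established by Dillon and Dobbertin \cite{dd}; see \cite{gs} for the present list.

In Section~2 we solve the isomorphism problem for {\em all} cyclic difference sets: isomorphic developments come only from equivalent sets (Theorem~\ref{thm:iso}). This was known when $(v,\varphi(v))=1$, where it holds for all cyclic structures \cite{pa}; the case of prime $v$ is the one recorded in \cite[Lemma~2.3]{mr}. It was also known for projective planes, by Jungnickel \cite{ju} (see \cite{kkmm} for an extension to configurations), and for GMW designs, by Kantor \cite{ka}. We have not found the general case in the literature. Our proof starts from Muzychuk's reduction to solvable groups \cite{mu}, which rests on the classification of finite simple groups.

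In Section~3 we attach an invariant, the {\em signature}, to difference sets whose character values are built from Gauss sums. In Section~4 we use it to decide exactly when two monomial hyperovals give isomorphic designs (Theorem~\ref{thm:hyp}). We also compare these designs with the GMW designs over an arbitrary base set, and with the Dillon--Dobbertin, No--Chung--Yun, quadratic residue and Hall designs (Theorem~\ref{thm:other}). We do not prove Glynn's conjecture; these results are independent of it, and they need no machine computation. Finally, in Section~5, we determine the full automorphism groups of the hyperoval designs (Theorem~\ref{thm:aut}).

\section{The Isomorphism Problem for Cyclic Difference Sets}

Let $D$ be a nontrivial difference set in $C$, and let $G=\Aut(\dev D)$. We regard $C$ as a regular subgroup of $G$. For a prime $p$, we write $C=C_p\times C_{p'}$, where $C_p$ is the Sylow $p$-subgroup. The incidence matrix is nonsingular, so $G$ has the same permutation character on points as on blocks (see \cite{la}). Hence a subgroup of $G$ has equally many orbits on points and on blocks. In particular, the design is the development of a difference set in any subgroup that is regular on points.

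\begin{Lemma}\label{lem:cosets}
Let $P\le H<C$, where $P$ has prime order $p$, and let $a\in C$. Then $D\setminus aH$ is not a union of cosets of $P$.
\end{Lemma}

\Proof Suppose that it is. By translating, complementing and enlarging $H$, we may assume that $a=1$, that $K\le v/2$, and that $r=[C:H]$ is prime. Then $K\le 2n-1$ by \eqref{eq:basic}. Put $E=D\cap H$.

For $1\ne h\in P$ there are exactly $n$ elements $x\in D$ with $xh\notin D$, and all of them lie in $E$. Summing $\chi(D)$ over the characters of $C/H$, we get
\begin{equation}\label{eq:E}
n\le |E|\le \frac{K+(r-1)\sqrt n}{r}.
\end{equation}
With $K\le2n-1$, this gives $\big((r-2)\sqrt n-1\big)(\sqrt n-1)\le0$. Thus $r=2$. So $v$ is even, and the quadratic character shows that $n=u^2$ for an integer $u\ge2$.

By \eqref{eq:E}, we have $\lambda=n-1-j$ with $0\le j\le u-1$. Since
$$v=2n+\lambda+n(n-1)/\lambda,$$
the number $\lambda$ divides $n(n-1)$, and hence it divides $j(j+1)$. If $j=0$, then $v=4n-1$ is odd. So $j>0$ and $\lambda\le j(j+1)\le u(u-1)\le\lambda$. It follows that $K=2u^2-u$ and $v=4u^2$, and that equality holds throughout \eqref{eq:E}. Therefore $|E|=n=|H|/2$, and $E$ meets each coset of $P$ at most once. So $P=\{1,h\}$, and $E$ is a transversal of $P$ in $H$. Moreover, $|\chi(E)|=u$ for each character $\chi$ of $H$ with $\chi(h)=-1$, because $\chi(E)=\chi(D)$ for any extension of $\chi$ to $C$.

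Suppose that $u$ is odd, and write $H=P\times H_0$. For $y\in H_0$, put $\epsilon(y)=1$ if $y\in E$, and $\epsilon(y)=-1$ otherwise. All Fourier coefficients of $\epsilon$ have the same absolute value. Hence $\sum_y\epsilon(y)\epsilon(yz)=0$ for $1\ne z\in H_0$. This is impossible, as the sum has an odd number of terms.

Suppose that $u$ is even. Let $2^c$ be the largest power of 2 dividing $|H|$, let $\chi$ be a character of $H$ of order $2^c$, and let $\xi$ be a primitive $2^c$th root of unity. In the integral basis $\xi^i$, $0\le i<2^{c-1}$, each coordinate of $\chi(E)$ is a sum of $|H|/2^c$ signs, and so it is odd. But only one prime of $\Zz[\xi]$ lies over 2, so $\chi(E)\overline{\chi(E)}=u^2$ forces $2\mid\chi(E)$. This is again a contradiction.
\QED

\begin{Lemma}\label{lem:P}
Let $P\le C$ have prime order $p$. Let $U$ be a $p$-subgroup of $G$ which contains $P$, is normalized by $C$, and has the cosets of $P$ as its point orbits. Then $U=P$.
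\end{Lemma}

\Proof Like $P$, the group $U$ has $v/p$ orbits on blocks, so these also have length $p$. Thus the stabilizers $U_x$ of the points and the stabilizer $U_D$ of the block $D$ are normal subgroups of index $p$ in $U$. Let $H\ge P$ be the normalizer of $U_1$ in $C$. Then $U_x=U_y$ if and only if $xH=yH$.

If $U_x\ne U_D$, then $U_D$ is transitive on $xP$, so $D$ contains all of $xP$ or none of it. The points $x$ with $U_x=U_D$ lie in a single coset of $H$. By Lemma~\ref{lem:cosets}, we must have $H=C$. Then $U_1$ fixes every point, and $|U|=p$.
\QED

\begin{Corollary}\label{cor:mult}
If $p^2\mid v$, then $1+v/p$ is not a multiplier of $D$.
\end{Corollary}

\Proof Otherwise the subgroup $P\le C$ of order $p$ and the map $x\mapsto x^{1+v/p}$ generate a group of order $p^2$ satisfying the hypotheses of Lemma~\ref{lem:P}.
\QED

\begin{Proposition}\label{prop:R}
Let $R$ be a $p$-subgroup of $G$ which contains $C_p$ and is normalized by $C$. Then $C_{p'}$ centralizes $R$, and $C_p$ is the only cyclic subgroup of $R$ of order $|C_p|$. Moreover, $R=C_p$ unless $p=2$ and $8\mid v$.
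\end{Proposition}

\Proof Since $R$ is normal in the transitive group $RC$, its orbits have a common length, which is a power of $p$ dividing $v$. So they are the cosets of $C_p$. We may therefore assume that $|C_p|=p^e>1$.

Let $A$ be the centralizer of $C_p$ in $R$. A regular Abelian permutation group is its own centralizer, so $A$ induces the same group as $C_p$ on each orbit. Thus $A$ is Abelian of exponent $p^e$. Lemma~\ref{lem:P} applies to $\{a\in A\mid a^p=1\}$ and shows that $A$ is cyclic. Hence $A=C_p$.

Let $S$ be the normalizer of $C_p$ in $R$. For $g\in S$ and $c\in C$, the commutator $[g,c]$ lies in $R$ and centralizes $C_p$, so it lies in $C_p$. Therefore $S$ normalizes $C$, and $[S,C_{p'}]\le C_p\cap C_{p'}=1$. It follows that $S=C_pS_1$, where the point stabilizer $S_1$ is a group of multipliers congruent to 1 modulo $v/p^e$.

We view $S_1$ as a $p$-subgroup of $(\Zz/p^e\Zz)^*$. It is trivial if $e=1$. If $e\ge2$, it does not contain $1+p^{e-1}$, by Corollary~\ref{cor:mult}. This leaves two possibilities: either $S_1=1$, or else $p=2$, $e\ge3$ and $S_1=\{1,t\}$ with $t\in\{-1,-1+2^{e-1}\}$. In the second case, all elements of $S\setminus C_2$ have order at most 4.

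In both cases $C_p$ is the only cyclic subgroup of $S$ of order $p^e$. So the normalizer of $S$ in $R$ normalizes $C_p$, and therefore equals $S$. As $R$ is a $p$-group, $R=S$. All the assertions follow.
\QED

We need the following theorem of Muzychuk \cite{mu}; see also \cite[Theorem~1.2]{mp}.

\begin{Theorem}\label{thm:muz}
Every finite permutation group $G$ has a solvable subgroup $M$ such that each regular cyclic subgroup of $G$ is conjugate in $G$ to a subgroup of $M$.
\end{Theorem}

\begin{Theorem}\label{thm:iso}
Two difference sets in a cyclic group have isomorphic developments if and only if they are equivalent. For a nontrivial cyclic difference set $D$, all regular cyclic subgroups of $\Aut(\dev D)$ are conjugate.
\end{Theorem}

\Proof Trivial difference sets of the same size are translates of each other, so let $D$ be nontrivial. Let $C'$ be a regular cyclic subgroup of $G$. By Theorem~\ref{thm:muz}, we may assume that $C$ and $C'$ lie in a solvable subgroup $M$ of $G$. Note that Proposition~\ref{prop:R} applies to $C'$ as well as to $C$.

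Write the Fitting subgroup of $M$ as $O_2(M)\times B$, with $|B|$ odd. Applying the proposition to the groups $O_p(M)C_p$, we see that $B\le C$ and that $C_{2'}$ centralizes $O_2(M)$. The Fitting subgroup of a solvable group contains its centralizer. Hence $C_{2'}=B$, and in the same way $C'_{2'}=B$.

Let $R\ge C_2$ be a Sylow 2-subgroup of the centralizer of $B$ in $M$. After conjugating $C'$ within this centralizer, we have $C'_2\le R$. Since $C=C_2\times B$ normalizes $R$, Proposition~\ref{prop:R} gives $C'_2=C_2$. Thus $C'=C$, which proves the second assertion.

The first assertion follows by Babai's argument \cite{ba}. If $\phi:\dev D'\to\dev D$ is an isomorphism, then $\phi C\phi^{-1}$ is a regular cyclic subgroup of $G$. So $g\phi$ normalizes $C$ for some $g\in G$. Such a permutation has the form $x\mapsto cx^t$, and it takes $D'$ to a translate of $D$.
\QED

\section{Stickelberger's Theorem and the Signature}

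For the rest of the paper, $d\ge5$, $N=2^d-1$, $\Ff=\Ff_{2^d}$ and $C=\Ff^*$. All difference sets have parameters $(2^d-1,2^{d-1}-1,2^{d-2}-1)$. Congruences are modulo $N$ unless stated otherwise, and a {\em unit} is a unit modulo $N$.

Let $\zeta=e^{2\pi i/N}$. Fix a prime of $\Zz[\zeta]$ over 2, with valuation $\nu$ and Teichm\"uller character $\omega$. The Gauss sums $g(\chi)=\sum_{y\in C}\chi(y)(-1)^{\Tr(y)}$ satisfy $g(\chi^2)=g(\chi)$, and $g(\chi)g(\overline\chi)=2^d$ for $\chi\ne1$. For $x\not\equiv0$, Stickelberger's theorem \cite[Chapter~11]{bew} states that $\nu(g(\omega^{-x}))=\sum_{j=0}^{d-1}\{2^jx/N\}$, where the braces denote the fractional part. For such $x$, and for a difference set $D$, put
$$w(x)=\sum_{j=0}^{d-1}\Big(\Big\{\frac{2^jx}N\Big\}-\frac12\Big),\qquad
f_D(x)=\nu\big(2\omega^{-x}(D)\big)-\frac d2 .$$
Put also $w(0)=f_D(0)=0$. Both functions are odd on $\Zz/N\Zz$.

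We write $w_a(x)=w(ax)$ and $\widehat f(t)=\sum_xf(x)\zeta^{tx}$. If $f$ has a proper divisor of $N$ as a period, then $\widehat f$ vanishes at all units.

Let $\Lambda$ be the Abelian group generated by symbols $[a]$, one for each unit $a$, subject to $[2a]=[a]$ and $[-a]=-[a]$. Since $-1\notin\two$, this group is free, with one basis element for each coset of $\pm\two$. The {\em length} of an element is the sum of the absolute values of its coordinates. The units act on $\Lambda$ by $t[a]=[ta]$, and this action preserves length.

The next lemma is a form of the theorem of Chowla and Okada \cite{ch,ok} on the linear independence of cotangents. The nonvanishing of $L$-values was applied in a similar way to Fermat curves by Koblitz and Rohrlich \cite{kr}. For related independence results on Gauss sums, see \cite{rl}.

\begin{Lemma}\label{lem:indep}
Let the $a_j$ be units and the $e_j$ integers. If $\sum_je_j\widehat{w_{a_j}}(t)=0$ for all units $t$, then $\sum_je_j[a_j]=0$.
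\end{Lemma}

\Proof For a unit $u$, let $c(u)$ be the sum of those $e_j$ for which $a_j\in u\two$. We have $\sum_{x=1}^{N-1}(x/N-\frac12)\zeta^{tx}=-\frac i2\cot(\pi t/N)$. So the hypothesis says that
$$\sum_uc(u)\cot(\pi tu^{-1}/N)=0$$
for all units $t$, where $u^{-1}$ is the inverse modulo $N$. Multiply by $\rho(t)$, where $\rho$ is an odd Dirichlet character modulo $N$, and sum over $t$. Since $\sum_t\rho(t)\cot(\pi t/N)=2NL(1,\rho)/\pi\ne0$, we obtain $\sum_uc(u)\rho(u)=0$. This holds for every odd $\rho$, so $c(u)=c(-u)$ for all $u$, as required.
\QED

We say that $D$ has {\em signature} $\sig D=\sum_je_j[a_j]$ if $\widehat{f_D}$ and $\sum_je_j\widehat{w_{a_j}}$ agree at all units. By Lemma~\ref{lem:indep}, a difference set has at most one signature. Since $f_{cD^{(t)}}(x)=f_D(tx)$, we have
\begin{equation}\label{eq:sig}
\sig(cD^{(t)})=t\sig D.
\end{equation}
The valuations $f_D(x)$ also underlie the 2-ranks in \cite{ehkx} and the Smith normal forms in \cite{cx}. Those invariants record how often a value occurs, whereas the signature depends on where it occurs.

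We now compute the signatures that we need.

\medskip\noindent{\bf Hyperovals.} Suppose that
$$\Hh_k=\{(1,y,y^k)\mid y\in\Ff\}\cup\{(0,1,0),(0,0,1)\}$$
is a hyperoval in $PG(2,2^d)$, that is, no three of its points are collinear. Then $k$ and $k-1$ are units, and $D_k=\{y+y^k\mid y\in\Ff\}\setminus\{0\}$ is a difference set \cite{ma}. By the Jacobi sum formula in the proof of \cite[Theorem~2.5]{ehkx},
\begin{equation}\label{eq:jac}
2\chi^{k-1}(D_k)=2^{-d}g(\chi)g(\chi^{k-1})g(\chi^{-k})\qquad(\chi\ne1).
\end{equation}
Thus $f_{D_k}((k-1)x)=w(x)+w((k-1)x)+w(-kx)$, and so
\begin{equation}\label{eq:sighyp}
(k-1)\sig D_k=[1]+[k-1]+[-k].
\end{equation}

\medskip\noindent{\bf GMW sets.} By a {\em GMW set} we mean any difference set of the form
$$D=\{y\in C\mid \Tr_{\Ff/\Ff_Q}(y)\in S\},$$
where $\Ff_Q$ is a proper subfield of $\Ff$ and $S\subseteq\Ff_Q$. This covers the construction of \cite{gmw} for these parameters, with any base set. The choice $Q=2$ gives the Singer set.

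\begin{Lemma}\label{lem:gmw}
Every GMW set has signature $[1]$.
\end{Lemma}

\Proof Let $\psi$ be the canonical additive character of $\Ff_Q$. For $\chi\ne1$, orthogonality gives
$$\chi(D)=\frac{g(\chi)}Q\sum_{\beta\in\Ff_Q^*}\overline\chi(\beta)\sum_{s\in S}\psi(\beta s).$$
So for $x\not\equiv0$, the value $f_D(x)-w(x)$ depends only on $x$ modulo $Q-1$. As $f_D-w$ is odd, it vanishes at all multiples of $Q-1$. It therefore has period $Q-1$.
\QED

\noindent{\bf The sets of Dillon and Dobbertin.} Two further families are treated in \cite{di,dd}; see also \cite{adp}. We need only their character values, which we take as the definition. Up to equivalence, these have the form
\begin{equation}\label{eq:dd}
2\chi(D)=\pm\, g(\chi)g(\chi^b)/g(\chi^c)\qquad(\chi\ne1).
\end{equation}
For the {\em Dillon--Dobbertin type} with parameter $r$, we have $(r,d)=1$, $1\le r<d/2$, $b=2^r+1$ and $c=3$. For the {\em No--Chung--Yun type}, we have $3r\equiv1\pmod d$, $b=2^{2r}-1$ and $c=2^{2r}-2^r+1$.

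Taking absolute values in \eqref{eq:dd}, we see that $\chi^b=1$ if and only if $\chi^c=1$. Hence $f_D=w+w_b-w_c$. If $d$ is even, then 3 divides $b$, $c$ and $N$. If $d$ is odd, then $b$ and $c$ are units. Therefore
\begin{equation}\label{eq:sigdd}
\sig D=\begin{cases}[1],&\text{if $d$ is even},\\ [1]+[b]+[-c],&\text{if $d$ is odd}.\end{cases}
\end{equation}

\section{Classification of the Designs Arising from Monomial Hyperovals}

We call $(1,k-1,-k)$ the {\em triple} of $\Hh_k$. Its entries are units with sum zero. By \cite[Lemma~2.3]{ehkx}, the hyperovals $\Hh_k$ and $\Hh_l$ are projectively equivalent if and only if $l$ is congruent to one of
\begin{equation}\label{eq:six}
k,\quad 1/k,\quad 1-k,\quad 1/(1-k),\quad k/(k-1),\quad (k-1)/k .
\end{equation}
These are the negatives of the six ratios of entries of the triple. So the condition says that the two triples agree up to order and multiplication by a unit.

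We say that $\Hh_k$ is a {\em translation hyperoval} if it is projectively equivalent to some $\Hh_{2^i}$. This includes the regular hyperoval. In that case $D_k$ is equivalent to the Singer set \cite[Section~2]{ehkx}. Two terms in \eqref{eq:sighyp} cancel exactly when one of the numbers \eqref{eq:six} lies in $\two$. Hence {\em $\sig D_k$ has length $1$ for a translation hyperoval, and length $3$ otherwise.}

The signature determines the entries of the triple only up to independent powers of 2. The geometry removes this ambiguity.

\begin{Lemma}\label{lem:rigid}
If $\Hh_k$ is a hyperoval and $2^h+2^i(k-1)-2^jk\equiv0$, then $h\equiv i\equiv j\pmod d$.
\end{Lemma}

\Proof We may take $i=0$, so that $k(2^j-1)\equiv2^h-1$. It suffices to show that $d\mid j$. For each $y\ne0$, the point
$$p(y)=(y,y^{2^j},y^{2^h})=(1,y^{2^j-1},y^{k(2^j-1)})$$
lies on $\Hh_k$. If $d\nmid j$, choose $y$ with $y^{2^j}\ne y$. Then the vectors $p(1)$ and $p(y)$ are linearly independent, and their sum is $p(y+1)$. This gives three distinct collinear points of $\Hh_k$, a contradiction.
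\QED

\begin{Theorem}\label{thm:hyp}
For any two monomial hyperovals $\Hh_k$ and $\Hh_l$ in $PG(2,2^d)$, the following are equivalent:
\begin{enumerate}
\item[(i)] the designs $\dev D_k$ and $\dev D_l$ are isomorphic;
\item[(ii)] the difference sets $D_k$ and $D_l$ are equivalent;
\item[(iii)] $\Hh_k$ and $\Hh_l$ are projectively equivalent, or both are translation hyperovals.
\end{enumerate}
\end{Theorem}

\Proof By Theorem~\ref{thm:iso}, (i) and (ii) are equivalent. That (iii) implies (ii) follows from \eqref{eq:jac} and the remarks above.

Assume (ii). By \eqref{eq:sig} and \eqref{eq:sighyp}, there is a unit $t$ such that
$$t\big([1]+[l-1]+[-l]\big)=[1]+[k-1]+[-k].$$
If both sides have length 1, then both hyperovals are translation hyperovals. Otherwise neither side has any cancellation. Then $(t,t(l-1),-tl)$ is a rearrangement of $(2^h,2^i(k-1),-2^jk)$ for some $h,i,j$. The entries sum to zero, so $h\equiv i\equiv j\pmod d$ by Lemma~\ref{lem:rigid}. The two triples thus agree up to order and a unit factor, and (iii) holds.
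\QED

Define a group of units by
$$M_k=\begin{cases}\langle2,k-1\rangle,&\text{if }k^2-k+1\equiv0,\\ \two,&\text{otherwise}.\end{cases}$$

\begin{Proposition}\label{prop:mult}
Suppose that $\Hh_k$ is not a translation hyperoval. Then $M_k$ is both the multiplier group of $D_k$ and the stabilizer of $\sig D_k$. It has order $3d$ if $k^2-k+1\equiv0$, and order $d$ otherwise.
\end{Proposition}

\Proof If $k^2-k+1\equiv0$, then $\tau=k-1$ satisfies $\tau^3\equiv1$, and the triple is $(1,\tau,\tau^2)$. So in both cases \eqref{eq:jac} shows that $M_k$ consists of multipliers. Multipliers fix the signature by \eqref{eq:sig}.

Conversely, let $t$ fix the signature. As in the last proof, some $t'\in t\two$ permutes the entries of the triple. If it fixes an entry, then $t'\equiv1$. Otherwise it permutes them cyclically, so that $\{k-1,-k\}=\{t',t'^2\}$ and $t'^3\equiv1$. Then $-k(k-1)\equiv1$, and again $t\in M_k$.

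Finally, suppose that $k^2-k+1\equiv0$ and $\tau\in\two$. We have $1+\tau(k-1)-\tau^{-1}k\equiv1+\tau^2+\tau\equiv0$. Lemma~\ref{lem:rigid} gives $\tau\equiv1$, whence $N\mid3$, which is false. This yields the order of $M_k$.
\QED

When $N$ is prime, the quadratic residue set has all nonzero squares as multipliers. Hall's sextic residue set, when it exists, has all nonzero sixth powers as multipliers.

\begin{Theorem}\label{thm:other}
Let $\Hh_k$ be any monomial hyperoval which is not a translation hyperoval, and suppose that $\dev D_k\cong\dev D$. Then the following hold.
\begin{enumerate}
\item[(a)] $D$ is not a GMW set. In particular, it is not a Singer set.
\item[(b)] $D$ is not of No--Chung--Yun type.
\item[(c)] If $D$ is of Dillon--Dobbertin type, then $d$ is odd, $r=2$, and $\Hh_k$ is projectively equivalent to the Segre hyperoval $\Hh_6$.
\item[(d)] If $D$ is a quadratic residue set, then $d=5$. If $D$ is a Hall set, then $d\le7$.
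\end{enumerate}
\end{Theorem}

\Proof By Theorem~\ref{thm:iso}, the set $D$ is equivalent to $D_k$. So its signature has length 3, and it has at most $3d$ multipliers. Part (a) follows from Lemma~\ref{lem:gmw}. Part (d) follows from the inequalities $(2^d-2)/2\le3d$ and $(2^d-2)/6\le3d$, respectively.

Now let $D$ satisfy \eqref{eq:dd}. By \eqref{eq:sigdd}, $d$ is odd. Matching the three terms of \eqref{eq:sigdd} with those of \eqref{eq:sighyp}, and using that the triple has sum zero, we find that
\begin{equation}\label{eq:match}
c\equiv2^i+2^jb
\end{equation}
for some $0\le i,j<d$. We read residues as cyclic binary strings of length $d$.

In case (c), the string $3-2^i$ must be a rotation of $2^r+1$. For $i=0,1$ it contains a single 1. For $i\ge2$ its 1's are in the places $1,i,i+1,\dots,d-1$. Hence $i=d-1$ and $r=2$. Then $[1]+[b]+[-c]=[1]+[5]+[-6]$, which is the expression \eqref{eq:sighyp} for $\Hh_6$. The proof of Theorem~\ref{thm:hyp} now shows that $\Hh_k$ is projectively equivalent to $\Hh_6$.

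In case (b), let $\rho\ge2$ be the one of $(d\pm1)/3$ which is an integer, so that $\rho\equiv\pm r\pmod d$. Then $c$ is a rotation of $2^{2\rho}-2^\rho+1$, which has two runs of 1's, of lengths $\rho$ and 1. On the other hand, $2^jb$ is a single run, of length $e\equiv2r\pmod d$. If place $i$ is outside this run, then \eqref{eq:match} gives $e=\rho$. If place $i$ is inside it, then adding $2^i$ keeps the part of the run below place $i$, clears the rest, and produces a 1 just above the run. This gives $e=d-\rho$. In either case $2r\equiv\pm r\pmod d$, which is impossible since $(r,d)=1$ and $d\ge5$.
\QED

\noindent{\bf Remark:} The exception in (c) does occur, by \eqref{eq:jac} with $k=6$. For $d=5$, the set $D_6$ is also equivalent to the quadratic residue set \cite[Section~6]{ehkx}.

\section{Automorphism Groups of the Hyperoval Designs}

In this section $\Hh_k$ is not a translation hyperoval, $D=D_k$, and $G=\Aut(\dev D)$. Our aim is to show that $C$ is normal in $G$. The corresponding groups for GMW designs are larger, and were studied by Kantor \cite{ka}. We use the following part of \cite[Theorem~3]{jo}.

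\begin{Theorem}\label{thm:jones}
A nonsolvable primitive group of odd degree $m$ which contains a regular cyclic subgroup has a simple, $2$-transitive socle $T$. Either $T=PSL(\ell,q)$ and the group is a subgroup of $P\Gamma L(\ell,q)$ acting on the points of $PG(\ell-1,q)$, or $T=A_m$ with $m\ge7$, or $(T,m)$ is one of $(PSL(2,11),11)$, $(M_{11},11)$, $(M_{23},23)$.
\end{Theorem}

Two observations will be needed. First, since $N$ is odd, Proposition~\ref{prop:R} shows that every nilpotent subgroup of $G$ normalized by $C$ lies in $C$. Second, a nonidentity automorphism takes some block $B$ to a block $B'\ne B$, and it then moves all $2^{d-1}$ points of their symmetric difference. So it fixes fewer than half of the points.

{\em Assume from now on that $C$ is not normal in $G$.} The generalized Fitting subgroup of $G$ contains its centralizer \cite[\S31]{as}. If it were nilpotent, it would therefore equal $C$. So $G$ has a component $L_1$, that is, a subnormal quasisimple subgroup. Let $L$ be the product of the distinct $C$-conjugates $L_1,\dots,L_r$ of $L_1$. Put $X=LC$, and let $Z$ be the centralizer of $L$ in $X$. The following lemma is close to the analysis in \cite[Sections~3 and~4]{mp}.

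\begin{Lemma}\label{lem:X}
The group $Z$ lies in $C$ and is central in $X$, and $r=1$. The group $X/Z$ acts faithfully on $\Omega=C/Z$ as one of the groups of Theorem~{\em\ref{thm:jones}}, with socle $T=LZ/Z$. The same holds for its action on the $Z$-orbits of blocks.
\end{Lemma}

\Proof The subgroup $Z\cap L$ is central in $Z$, with cyclic quotient. So $Z$ is Abelian. Hence $Z\le C$, and $Z$ is central in $X$. Since $L$ is perfect, $\overline L=LZ/Z$ has trivial centralizer in $X/Z$. It is therefore the unique minimal normal subgroup of $X/Z$. A perfect subgroup of $X$ which fixes a coset of $Z$ commutes there with the regular group $Z$, and so it fixes that coset pointwise. In particular $\overline L$ acts nontrivially on $\Omega$, and $X/Z$ is faithful on $\Omega$.

Let $\Sigma\subseteq\Omega$ be a minimal block of imprimitivity of size $m>1$, where we allow $\Sigma=\Omega$. It is an orbit of a subgroup of $C/Z$, and this subgroup fixes all translates of $\Sigma$. Hence $\overline L$ fixes them too. The stabilizer of $\Sigma$ induces on $\Sigma$ a group as in Theorem~\ref{thm:jones}, and $\overline L$ induces its socle. So exactly one $L_i$ acts nontrivially on each translate of $\Sigma$. It follows that $L_1$ fixes at least a proportion $1-1/r$ of the points. This forces $r=1$, and so $T=\overline L$ is simple.

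In each case of Theorem~\ref{thm:jones}, the images of a point stabilizer of $T$ under $\Aut T$ form at most two conjugacy classes. As $C/Z$ has odd order, it permutes the $m$ distinct stabilizers $T_\alpha$, $\alpha\in\Sigma$, and it does so transitively. The kernel of this action centralizes $T$, so it is trivial. Thus $|C/Z|=m$ and $\Sigma=\Omega$. The same argument applies to the dual design.
\QED

For $\alpha\in\Omega$, the stabilizer $L_\alpha$ acts on the coset $\alpha$ through a homomorphism $\phi:L_\alpha\to Z$. If $T$ is not one of the groups $PSL(\ell,q)$ acting on $PG(\ell-1,q)$, then $L_\alpha$ has no nontrivial Abelian quotient of odd order, and so $\phi=1$.

Suppose that $T=PSL(\ell,q)$ acts on $PG(\ell-1,q)$. The center of $L$ has odd order, and $(\ell,q)\ne(2,9)$ because $m$ is odd. By the known Schur multipliers, $L$ is a quotient of $SL(\ell,q)$. The map $\phi$ factors through the scalar by which an element acts on the one-dimensional subspace $\alpha$. So an $L$-orbit of points may be identified with $(\Ff_q^\ell\setminus\{0\})/S$ for a subgroup $S\le\Ff_q^*$. Likewise, the stabilizer $L_D$ of the block $D$ contains the image of the stabilizer in $SL(\ell,q)$ of a nonzero vector or of a nonzero linear form.

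\begin{Lemma}\label{lem:trans}
The group $L$ is transitive on the points.
\end{Lemma}

\Proof The orbits of $L$ are the cosets of a subgroup $H\le C$, with $|H|\ge m\ge5$. Suppose that $y=[C:H]>1$.

For a character $\theta$ of $Z$, let $V_\theta$ be the space of functions on $C$ spanned by the $m$ characters of $C$ which extend $\theta$. This is an $X$-module, and as an $L$-module it is induced from $\theta\circ\phi$. If $\theta\circ\phi=1$, then by 2-transitivity $V_\theta$ is the sum of an irreducible module and a line. That line is spanned by a character trivial on $H$. If $\theta\circ\phi\ne1$, then $V_\theta$ is irreducible by Mackey's criterion. Indeed, the stabilizer of two subspaces $\alpha\ne\beta$ contains elements acting on them by $a$ and $a^{-1}$, for any $a\in\Ff_q^*$, while $\theta\circ\phi$ has odd order. Every $X$-submodule is spanned by characters of $C$. So in both cases the characters in $V_\theta$ which are nontrivial on $H$ span an irreducible $X$-module.

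Label the block $cD$ by $c$. The incidence map $\iota$, from functions on points to functions on blocks, is an $X$-isomorphism with $\iota\chi=\chi(D)\chi$. Let $\psi=\omega^{-|H|}$, a character with kernel $H$. As a function on points, $\psi$ is an eigenvector for $X$. Since $\iota\psi=\psi(D)\psi$, it is also an eigenvector as a function on blocks, with the same eigenvalues. Hence, if $\mu$ denotes multiplication by $\psi$, the operator $\iota^{-1}\mu^{-1}\iota\mu$ commutes with $X$. This operator multiplies $\chi$ by $(\chi\psi)(D)/\chi(D)$. By Schur's lemma, that ratio depends only on $\chi|_Z$, provided that $\chi|_H\ne1$. Taking valuations, we obtain
$$f_D(x+|H|)-f_D(x)=h_1(x)+h_2(x),$$
where $h_1$ has period $|Z|<N$ and $h_2$ is supported on the multiples of $|H|$. For each unit $t$, therefore,
$$(\zeta^{-|H|t}-1)\widehat{f_D}(t)=\widehat{h_2}(t).$$
The first factor is nonzero, and both it and the right side depend only on $t$ modulo $y$. So the group $W$ of units congruent to 1 modulo $y$ fixes $\sig D$. By Proposition~\ref{prop:mult}, $W\le M_k$, and $W$ consists of multipliers.

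If a prime $p$ divides $|H|$, then $p^2\nmid N$, since otherwise $1+N/p\in W$, contrary to Corollary~\ref{cor:mult}. Thus $|H|$ is squarefree and prime to $y$, and $W\cong(\Zz/|H|\Zz)^*$. The only possible involution in $M_k$ is $2^{d/2}$. So $|H|$ is a prime, $d$ is even, $|H|$ divides $2^{d/2}+1$, and $y$ divides $2^{d/2}-1$. As $|H|y=N$, we get $|H|=2^{d/2}+1$. Then $|W|=2^{d/2}$ divides $3d$, which is impossible for $d\ge5$.
\QED

\begin{Theorem}\label{thm:aut}
Let $\Hh_k$ be any monomial hyperoval in $PG(2,2^d)$ which is not a translation hyperoval. Then
$$\Aut(\dev D_k)=\{x\mapsto cx^t\mid c\in\Ff^*,\ t\in M_k\}.$$
This group has order $3d(2^d-1)$ if $k^2-k+1\equiv0\pmod{2^d-1}$, and order $d(2^d-1)$ otherwise.
\end{Theorem}

\Proof By Proposition~\ref{prop:mult}, it suffices to derive a contradiction from the assumption that $C$ is not normal. Lemma~\ref{lem:trans} shows that $\phi$ is onto $Z$. If $T$ is not in the projective case of Theorem~\ref{thm:jones}, then $Z=1$ and $m=2^d-1$, so that $T=A_m$. But a 3-cycle has too many fixed points. Hence $T=PSL(\ell,q)$, and the point set is $(\Ff_q^\ell\setminus\{0\})/S$.

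If $\ell\ge3$, the stabilizer of a vector is transitive on the vectors outside its span. If it fixed $D$, then $D$ or its complement would lie in one coset of $Z$, which is too small. For $\ell=2$, stabilizers of vectors are also stabilizers of linear forms. So in all cases $D$ is invariant under the stabilizer of a nonzero linear form $\eta$.

We claim that $q$ is even. For $\ell=2$ this holds because $m=q+1$ is odd. For $\ell\ge3$, the hyperplane $\Delta\subset\Omega$ defined by $\eta$ is a difference set of order $q^{\ell-2}$ in $C/Z$. The number of elements of $D$ in a coset of $Z$ takes one value $a_1$ on $\Delta$ and one value $a_2$ off $\Delta$. Applying a nontrivial character of $C/Z$, we get $2^{d-2}=(a_1-a_2)^2q^{\ell-2}$. This proves the claim.

Write $q=2^e$. Since $m=(q^\ell-1)/(q-1)>2^{e\ell/2}$, the order of 2 modulo $m$ is $e\ell$. As $m\mid N$, we have $e\ell\mid d$. But $N\le q^\ell-1$, so $d=e\ell$ and $S=1$. Thus the points are the nonzero vectors, and $L=SL(\ell,q)$. The centralizer of $L$ in the symmetric group is the group of scalars, and so this group is $Z$.

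Each $c\in C$ acts on $\Omega$ in the same way as some semilinear map $\gamma$. Then $c\gamma^{-1}$ normalizes $L$ and centralizes $T$. It therefore centralizes the perfect group $L$, and is a scalar. So $c$ is semilinear, and since it commutes with $Z$, it is linear. Consequently $C$ is a Singer cycle in $GL(\ell,q)$. We may thus identify $\Ff_q^\ell$ with $\Ff$ in such a way that $C$ acts by multiplications and $\eta=\Tr_{\Ff/\Ff_q}$. This replaces $D$ by an equivalent set.

The stabilizer of $\eta$ is transitive on each set $\eta^{-1}(s)$ with $s\ne0$. So $D\setminus\ker\eta$ is a union of such sets. Since $|D|\equiv-1\pmod{q^{\ell-1}}$, the set $D$ also contains every nonzero element of $\ker\eta$. Hence $D$ is a GMW set, contrary to Theorem~\ref{thm:other}(a).
\QED

\begin{Example}\em
The congruence $k^2-k+1\equiv0$ holds for the Segre hyperoval $\Hh_6$ with $d=5$, and for the Glynn hyperoval $\Hh_{20}$ with $d=7$. The automorphism groups of their designs have orders $15\cdot31$ and $21\cdot127$. For odd $d\ge7$, the Segre design has automorphism group $\Gamma L(1,2^d)$.
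\end{Example}

\end{document}
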